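\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\PD}{PD}

\title{$\Z_p$-folded Surfaces in Lens Spaces\\ and Correction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Euler characteristic of reduced $\Z_p$-folded surfaces in rational homology spheres using Heegaard Floer correction terms. When $p=3$ the bound is sharp in every lens space. This determines the $\Z_3$-Thurston norm of $L(3n,q)$ for all $n$ and $q$, extending Hobkirk's computation for $q=1$. For every odd prime $p$ we also prove Hobkirk's conjecture that the largest Euler characteristic of a non-empty reduced $\Z_p$-folded surface in $L(pn,1)$ is $2-n$. As an application we exhibit, for each $m\geq 2$, at least $2^{2m-3}$ lens spaces of triangulation complexity exactly $3m-3$. They include $L(3m,1)$, recently treated by Hobkirk and Spreer, and $L(6m-3,2)$.
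\end{abstract}

\paragraph{MSC 2020 classification:} Primary 57K31; Secondary 57K18, 57Q15.

\paragraph{Keywords:} folded surfaces, lens spaces, $\Z_p$-Thurston norm, correction terms, triangulation complexity.

\tableofcontents

\section{Introduction}

This paper computes the function $\chi_p$ of~\cite{Hob26}, which records the largest Euler characteristic of a reduced $\Z_p$-folded surface in a given class of $H_2(M;\Z_p)$. The main theorem of~\cite{Hob26} is that $\chi_3=2-n$ on the non-zero classes of $L(3n,1)$. Our main result, Theorem~\ref{thm:main}, extends this in both $q$ and $p$. First, for every lens space $L(3n,q)$ and every $x\neq 0$,
\[\chi_3(x)=2-N_3(3n,q).\]
Here $N_3$ is computed by a Euclidean algorithm: $N_3(0,1)=0$, the value $N_3(k,q)$ depends only on $k$ and $\pm q \bmod k$, and
\[N_3(k,q)=N_3(|k-3q|,q)+1\qquad\text{when } 0<q<k/2 .\]
Second, for every odd prime $p$ the maximum of $\chi_p$ over the non-zero classes of $L(pn,1)$ is $2-n$. This is Conjecture~4.22 of~\cite{Hob26}. The first formula leads to Corollary~\ref{cor:complexity}, which confirms the complexity conjectured by Matveev~\cite{Mat90} and by Jaco and Rubinstein~\cite{JR06} for a family of lens spaces whose size grows exponentially with the complexity.

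Besides~\cite{Hob26}, the following works are the closest to ours.

\begin{itemize}
\item Bredon and Wood~\cite{BW69} found the least genus of a non-orientable surface in every $L(2n,q)$. Our formula for $\chi_3$ is the analogue of their theorem for the prime $3$.
\item Ni and Wu~\cite{NW14} used correction terms to bound Turaev's function~\cite{Tur07}, which concerns folded surfaces with a \emph{connected} singular locus. Their inequality is our main tool.
\item Levine, Ruberman and Strle~\cite{LRS15} showed, using~\cite{NW14}, that correction terms recover the numbers of Bredon and Wood. An appendix by Gessel gives an arithmetic proof. The plan of our proof follows this precedent.
\item Hobkirk and Spreer~\cite{HS26} used $\chi_3$ to prove that $L(3n,1)$ has complexity $3n-3$, extending the $\Z_2$ method of Jaco, Rubinstein and Tillmann~\cite{JRT09}. Section~\ref{sec:complexity} adapts their argument.
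\end{itemize}

Section~\ref{sec:background} fixes definitions and lists the results that we quote. The singular locus of a $\Z_p$-folded surface may have many components, so the inequality of Ni and Wu does not apply to it directly. In Section~\ref{sec:counting} we show that a non-separating surface has few singular circles relative to its Euler characteristic. In Section~\ref{sec:bands} we join these circles at a known cost. This gives a bound on $\chi_p$ in every rational homology sphere, Theorem~\ref{thm:bound}.

In Section~\ref{sec:lens} we state the main theorem, and in Section~\ref{sec:proof} we prove it by constructing surfaces that attain the bound. The proof is independent of the computation for $L(3n,1)$ in~\cite{Hob26}. Section~\ref{sec:complexity} contains the application to triangulations.

For $p\geq 5$ our answer is not complete. We determine $\chi_p$ on a distinguished pair of classes in an infinite family of lens spaces containing every $L(pn,1)$. For the remaining classes and lens spaces we obtain only an upper bound. See Remark~\ref{rem:open}.

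\subsection{AI declaration}

This paper was written by an AI system. None of the proofs relies on a computer calculation.

\section{Background}\label{sec:background}

Throughout, $p$ is an odd prime, $\Z_p=\Z/p\Z$, and $M$ is a closed connected oriented $3$-manifold. We work in the piecewise-linear category.

\subsection{$\Z_p$-folded surfaces}\label{sec:folded}

We use the definitions of~\cite[Sections 3 and 4]{Hob26} in the following form.

\begin{dfn}
A \emph{weighted $\Z_p$-folded surface} $X$ in $M$ consists of a compact $2$-polyhedron $\underline X\subset M$ and an oriented link $\Sing(X)\subset \underline X$ with the following structure.
\begin{itemize}
\item Cutting $\underline X$ along $\Sing(X)$ gives a compact oriented surface $X_{cut}$, and $\partial X_{cut}\to\Sing(X)$ is an orientation preserving covering map. We call the components of $X_{cut}$ \emph{sheets} and the components of $\Sing(X)$ \emph{singular circles}.
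\item Each sheet $S$ has a positive integer weight $w_S$. The weights of the preimages of any point of $\Sing(X)$ add up to $p$.
\end{itemize}
If every weight is $1$ then $X$ is a \emph{$\Z_p$-folded surface}.
\end{dfn}

Replacing each sheet $S$ by $w_S$ parallel copies with the same boundary gives a $\Z_p$-folded surface $X^u$. Circles have Euler characteristic zero, so
\[\chi(\underline X)=\sum_S\chi(S),\qquad \chi(X^u)=\sum_S w_S\chi(S).\]
The chain $\sum w_SS$ has boundary $p\Sing(X)$. It therefore defines a class $[X]\in H_2(M;\Z_p)$, and the Bockstein map $\beta:H_2(M;\Z_p)\to H_1(M;\Z)$ sends $[X]$ to $[\Sing(X)]$. If $M$ is a rational homology sphere then $\beta$ is injective.

Since $M$ is orientable, travelling once around a singular circle $K$ permutes the adjacent pages by a rotation. Hence all boundary circles of $X_{cut}$ over $K$ have the same degree, and this degree divides $p$. We call $K$ \emph{straight} if the degree is $1$. Otherwise $K$ is \emph{twisted}. In that case it is covered by a single boundary circle, which has degree $p$ and lies on a sheet of weight $1$.

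\subsection{The $\Z_p$-Thurston norm}

We call $X$ \emph{non-separating} if $M\setminus\underline X$ is connected, and \emph{reduced} if in addition every weight is less than $p/2$. For $p=3$, a reduced surface is the same thing as a non-separating $\Z_3$-folded surface. For $x\in H_2(M;\Z_p)$ set
\[\chi_p(x)=\max\{\chi(X^u): X\text{ is reduced and }[X]=x\}.\]
Reversing orientations shows that $\chi_p(-x)=\chi_p(x)$.

The \emph{$\Z_p$-Thurston norm} $\|x\|_{\Z_p}$ is the minimum of $\sum_S\max(0,-\chi(S))$ over all $\Z_p$-folded surfaces representing $x$. By~\cite[Lemma 4.19]{Hob26}, if $H_2(M;\Z_p)\cong\Z_p$ then
\begin{equation}\label{eq:norm}
\|x\|_{\Z_p}=\max(0,-\chi_p(x)).
\end{equation}
We use~\eqref{eq:norm} only to restate our results in terms of the norm.

\subsection{Correction terms}\label{sec:correction}

Let $M$ be a rational homology sphere. Ozsv\'ath and Szab\'o~\cite{OS03} assign a rational number $d(M,\s)$ to each $\mathrm{Spin}^c$ structure $\s$. It is unchanged by conjugation $\s\mapsto\bar\s$ and changes sign with the orientation of $M$. For $a\in H_1(M;\Z)$ define
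\[g_a(\s)=d(M,\s+\PD a)-d(M,\s),\qquad \Delta(a)=\max_\s g_a(\s).\]
Conjugation invariance gives $g_a(\bar\s-\PD a)=-g_a(\s)$, so
\begin{equation}\label{eq:range}
2\Delta(a)=\max g_a-\min g_a .
\end{equation}
In particular $\Delta(a)$ depends neither on the sign of $a$ nor on the orientation of $M$.

A \emph{rational Seifert surface} for an oriented knot $K$ is a connected oriented surface $F$, properly embedded in the exterior of $K$, whose boundary consists of parallel curves oriented coherently with $K$. Let $\mu_K$ be the meridian of $K$.

\begin{thm}[{Ni and Wu~\cite[Theorem 1.1]{NW14}}]\label{thm:niwu}
If $F$ is a rational Seifert surface for a knot $K$ in a rational homology sphere, then
\[1+\frac{-\chi(F)}{|[\partial F]\cdot[\mu_K]|}\geq\Delta([K]).\]
\end{thm}

We write $L(k,q)=S_1\cup S_2$ as a union of solid tori, where $S_2$ has meridian $\mu$ and longitude $\lambda$, and $S_1$ has meridian $k\lambda+q\mu$. Suppose $0<q<k$. In~\cite[Section 4.1]{OS03} the $\mathrm{Spin}^c$ structures are labelled by $i\in\Z_k$, following the intersection points of a genus one Heegaard diagram along one of its curves. Thus $i\mapsto i+1$ adds the Poincar\'e dual of the core of one of the solid tori. For one orientation of the lens space,~\cite[Proposition 4.8]{OS03} states that
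\[d(L(k,q),i)=\frac{(2i+1-k-q)^2}{4kq}-\frac14-d(L(q,k),i)\qquad(0\leq i<k+q),\]
where $k$ and $i$ are read modulo $q$ in the last term. Writing $d(i)=d(L(k,q),i)$ and subtracting two instances of this formula gives the known identity (see~\cite[Corollary 5.2]{LL08})
\begin{equation}\label{eq:difference}
d(i+q)-d(i)=\frac{2i+1-k}{k}\qquad(0\leq i<k).
\end{equation}

\subsection{Triangulations}\label{sec:triangulations}

Triangulations are generalised triangulations, and $c(M)$ is the least number of tetrahedra in a triangulation of $M$. The \emph{degree} of an edge is the number of edges of tetrahedra that are identified to form it.

Let $\mathcal S$ be the two-tetrahedron layered solid torus of type $\{1,3,4\}$. It has one vertex, and its four edges represent $1,2,3,4\in H_1(\mathcal S)=\Z$. The edge representing $3$ lies in $\partial\mathcal S$ and has degree $3$ in $\mathcal S$. The next statement collects~\cite[Theorem 6.1]{JR03} and~\cite[Propositions 8 and 9]{JRT09}. Its hypotheses exclude all of the exceptional manifolds listed there.

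\begin{thm}\label{thm:minimal}
Suppose that $M$ is irreducible, $H_2(M;\Z_3)\neq0$ and $M\neq L(3,1)$. A minimal triangulation of $M$ has one vertex and no edge of degree $1$ or $2$. Each of its edges of degree $3$ lies in an embedded subcomplex isomorphic to $\mathcal S$.
\end{thm}

For coprime positive $k,q$, let $E(k,q)$ be the number of steps that the subtractive Euclidean algorithm takes from $\{k,q\}$ to $\{1,0\}$. This is the sum of the partial quotients of $k/q$. For $0<q<k$ and $k>3$, the minimal layered triangulation of~\cite{JR06} shows that
\begin{equation}\label{eq:layered}
c(L(k,q))\leq E(k,q)-3 .
\end{equation}
Equality is conjectured to hold in all cases~\cite{Mat90,JR06}.

\section{$\Z_p$-folded surfaces and correction terms}

In Sections~\ref{sec:counting} and~\ref{sec:bands}, $M$ is a rational homology sphere and $b=\dim H_2(M;\Z_p)$. A closed orientable surface separates $M$, so a non-separating surface has no closed sheets.

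\subsection{Counting singular circles}\label{sec:counting}

A \emph{removable disk} is a sheet that is a disk and whose boundary covers a straight circle. The following is~\cite[Lemma 4.17]{Hob26}; we include the short proof.

\begin{lem}\label{lem:disks}
For each reduced $X$ there is a reduced $Y$ with no removable disks such that $[Y]=[X]$ and $\chi(Y^u)\geq\chi(X^u)$.
\end{lem}

\begin{proof}
Let $D$ be a removable disk of weight $w$. Its image is an embedded disk, and we let $B$ be a regular neighbourhood of it. The other pages along $\partial D$ meet $\partial B$ in parallel circles whose weights add up to $p-w$. Replace $\underline X\cap B$ by disjoint disks spanning these circles, and extend the orientations and weights over them.

Both before and after the change, the complementary regions in $B$ correspond bijectively to the complementary regions in $\partial B$. So the new surface is non-separating, and hence reduced. Its class is the same because the change takes place in a ball. The value of $\chi(X^u)$ increases by $p-2w>0$, and there is one singular circle fewer. Repeat until no removable disk is left.
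\end{proof}

\begin{lem}\label{lem:count}
Let $X$ be reduced with no removable disks. If $X$ has $m$ singular circles and $\underline X$ has $\kappa$ components, then
\[\kappa\leq b\qquad\text{and}\qquad m\leq 2b-\chi(X^u).\]
\end{lem}

\begin{proof}
Use $\Z_p$ coefficients. By duality $H_3(M,\underline X)\cong H^0(M\setminus \underline X)=\Z_p$, and $H_3(M)$ maps onto this group. So $H_2(\underline X)\to H_2(M)$ is injective and $\dim H_2(\underline X)\leq b$. The weights are non-zero modulo $p$, so each component of $\underline X$ carries a non-zero $2$-cycle. This gives $\kappa\leq b$.

Suppose there are $r$ sheets, $m_s$ straight circles and $m_t$ twisted circles. The group $H_2(\underline X)$ is the kernel of
\[\partial:\ \Z_p^{\,r}=H_2(\underline X,\Sing(X))\longrightarrow H_1(\Sing(X))=\Z_p^{\,m}.\]
A twisted circle is covered with degree $p$, so the corresponding coordinate of $\partial$ vanishes. Hence $\partial$ has rank at most $m_s$, and
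\[r\leq m_s+b.\]
Since all weights are less than $p/2$, at least three boundary circles of $X_{cut}$ lie over each straight circle. A sheet with $j$ boundary circles has $-\chi\geq j-2$. Therefore
\[-\chi(\underline X)\geq 3m_s+m_t-2r\geq m_s+m_t-2b=m-2b .\]
Finally, a sheet of positive Euler characteristic is a disk attached to a twisted circle, and so has weight $1$. It follows that $\chi(X^u)\leq\chi(\underline X)$, which completes the proof.
\end{proof}

\subsection{Band surgeries}\label{sec:bands}

\begin{lem}\label{lem:band}
Let $Z$ be a $\Z_p$-folded surface with no closed sheets. Let $\gamma$ be an embedded arc joining two different singular circles. Suppose that the interior of $\gamma$ lies either in a sheet, in which case set $\epsilon=1$, or in $M\setminus Z$, in which case set $\epsilon=0$. There is a $\Z_p$-folded surface $Z'$ with no closed sheets such that:
\begin{enumerate}
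\item $\Sing(Z')$ is homologous to $\Sing(Z)$ and has one component fewer;
\item $\chi(Z')=\chi(Z)-(p-2\epsilon)$;
\item the components of $Z$ meeting $\gamma$ are replaced by a single component, and the others are unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G\subset D^2$ be the graph with two $p$-valent interior vertices $u,u'$ that are joined by $\epsilon$ edges, with $p-\epsilon$ edges running from $u$ to the left half of $\partial D^2$, and $p-\epsilon$ edges running from $u'$ to the right half. Identify a neighbourhood of $\gamma$ with $D^2\times[-1,1]$ so that it meets $Z$ in $G\times[-1,1]$. We may assume that the singular arcs $u\times[-1,1]$ and $u'\times[-1,1]$ are oppositely oriented. This is automatic if $\epsilon=1$, and can be arranged by a half twist about $\gamma$ if $\epsilon=0$.

We describe $Z'$ in this ball by its slices $D^2\times\{t\}$. For $|t|\geq 1/2$ the slice is $G$. As $|t|$ decreases to $1/4$, the vertices $u$ and $u'$ slide together along $\gamma$ and cancel. For $|t|<1/4$ the slice consists of $p-\epsilon$ disjoint arcs joining the left endpoints to the right endpoints. In coordinates $(x,y,s)$ near a cancellation point, $Z'$ is the union of the pages
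\[\{y=c_i(x^2-s),\ s\leq x^2\},\qquad i=1,\dots,p-\epsilon,\]
with distinct constants $c_i$, together with $\{y=0,\ s\geq x^2\}$ when $\epsilon=1$. So exactly $p$ pages meet along each new singular arc. The orientations extend over the ball because the two old arcs were oppositely oriented.

The link $\Sing(Z')$ is an oriented band sum of two components of $\Sing(Z)$, which gives (1). The part of the cut surface inside the ball changes from $2(p-\epsilon)+\epsilon$ disks to $(p-\epsilon)+2\epsilon$ disks, attached to the rest along the same arcs. This gives (2). Each new disk meets the new singular circle. This gives (3) and shows that no closed sheet appears.
\end{proof}

\begin{thm}\label{thm:bound}
Let $M$ be a rational homology sphere and let $b=\dim H_2(M;\Z_p)$. Every non-zero $x\in H_2(M;\Z_p)$ satisfies
\[\chi_p(x)\leq 2b-\frac{p}{p-1}\,\Delta(\beta x).\]
\end{thm}

\begin{proof}
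Let $X$ be a reduced surface representing $x$. By Lemma~\ref{lem:disks} we may assume that it has no removable disks. Write $\chi=\chi(X^u)$, and let $m$ and $\kappa$ be as in Lemma~\ref{lem:count}. The surface $X^u$ has $\kappa\geq1$ components, each containing a singular circle.

If a component contains two singular circles, then one of its sheets meets two different singular circles, and we can apply Lemma~\ref{lem:band} with $\epsilon=1$. After $m-\kappa$ such surgeries each component contains exactly one singular circle.

While there is more than one component, some arc joins two different components through the complement. Its ends can be pushed alongside sheets until they reach singular circles. So we can apply Lemma~\ref{lem:band} a further $\kappa-1$ times with $\epsilon=0$. The result is a $\Z_p$-folded surface $Z$ with no closed sheets, whose singular locus is a knot $K$ with $[K]=\beta x$, and
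\[-\chi(Z)=-\chi+(m-\kappa)(p-2)+(\kappa-1)p .\]

Remove a small tubular neighbourhood of $K$. The sheets of $Z$ become rational Seifert surfaces $F_j$ for $K$, and the numbers $p_j=|[\partial F_j]\cdot[\mu_K]|$ add up to $p$. Theorem~\ref{thm:niwu} gives $p_j\Delta(\beta x)\leq p_j-\chi(F_j)$. Summing over $j$ and then using Lemma~\ref{lem:count}, we obtain
\begin{align*}
p\,\Delta(\beta x)\leq p-\chi(Z)&=-\chi+(p-2)m+2\kappa\\
&\leq-\chi+(p-2)(2b-\chi)+2b=(p-1)(2b-\chi).\qedhere
\end{align*}
\end{proof}

\subsection{Lens spaces}\label{sec:lens}

\begin{dfn}\label{dfn:reduction}
Let $k$ be a positive multiple of $p$ and let $q$ be coprime to $k$. Let $r$ be the least positive integer with $r\equiv\pm q\pmod k$. If $(p-1)r<k$, the \emph{reduction} of $(k,q)$ is the pair
\[(|k-pr|,\,r).\]
We call $(k,q)$ \emph{$p$-reducible} if repeated reduction takes it to $(0,1)$. In that case $N_p(k,q)$ denotes the number of reductions. We also set $N_p(0,1)=0$.
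\end{dfn}

A reduction produces a coprime pair whose first entry is a smaller multiple of $p$. We always have $2r<k$, so \emph{every pair is $3$-reducible}. For example,
\[(21,4)\to(9,4)\to(3,4)\to(0,1)\]
shows that $N_3(21,4)=3$. For every $p$, the pair $(pn,1)$ is $p$-reducible and $N_p(pn,1)=n$.

The group $H_2(L(pn,q);\Z_p)\cong\Z_p$ is generated by the class $x_1$ with $\beta x_1=n[\lambda]$.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime and let $M=L(pn,q)$ with $n\geq1$.
\begin{enumerate}
\item If $(pn,q)$ is $p$-reducible then
\[\chi_p(\pm x_1)=2-N_p(pn,q),\qquad \|{\pm x_1}\|_{\Z_p}=\max(N_p(pn,q)-2,0).\]
\item If $p=3$ then, for every $q$ and every $x\neq0$,
\[\chi_3(x)=2-N_3(3n,q),\qquad \|x\|_{\Z_3}=\max(N_3(3n,q)-2,0).\]
\item If $q=1$ then $\chi_p(\pm x_1)=2-n$, while
\[\chi_p(jx_1)\leq 2-\frac{j(p-j)}{p-1}\,n<2-n\qquad(2\leq j\leq p-2).\]
In particular $\max\{\chi_p(x):x\neq0\}=2-n$.
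\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $k=pn$.

\subsection{Planar $\Z_p$-folded surfaces}

Write $(a,a')$ for the class $a\lambda+a'\mu$ on the splitting torus $T$. A \emph{chain} of length $N$ is a sequence $v_0,\dots,v_N\in\Z^2$ such that, for each $i$,
\[v_i=v_{i-1}+p\,t_i\quad\text{for some } t_i \text{ such that } (v_{i-1},t_i)\text{ is a basis of }\Z^2 .\]
Elements of $GL_2(\Z)$ take chains to chains.

\begin{lem}\label{lem:chain}
If $(k,q)$ is $p$-reducible then there is a chain of length $N_p(k,q)$ from $(0,1)$ to $\pm(k,q)$. In particular $q\equiv\pm1\pmod p$.
\end{lem}

\begin{proof}
The linear maps $(a,a')\mapsto(a,a'\pm a)$ and $(a,a')\mapsto(\pm a,\pm a')$ preserve $\pm(0,1)$. So the existence of a chain of a given length from $(0,1)$ to $\pm(k,q)$ depends only on $|k|$ and on $\pm q\bmod k$.

We use induction on $N=N_p(k,q)$, the case $N=0$ being trivial. Let $r$ be as in Definition~\ref{dfn:reduction}. There is a chain of length $N-1$ from $(0,1)$ to $\pm(k-pr,r)$. The map $(a,a')\mapsto(a+pa',a')$ takes it to a chain from $(p,1)$ to $\pm(k,r)$. Placing $(0,1)$ in front gives a chain of length $N$.

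The last statement holds because all terms of a chain are congruent modulo $p$.
\end{proof}

\begin{lem}\label{lem:planar}
Suppose there is a chain of length $N\geq1$ from $(0,1)$ to $\pm(k,q)$. Then $L(k,q)$ contains a non-separating $\Z_p$-folded surface $X$ with $[X]=\pm x_1$ such that $X_{cut}$ is a sphere with $N$ holes. Hence $\chi_p(\pm x_1)\geq2-N$.
\end{lem}

\begin{proof}
Write $L(k,q)=S_2\cup (T\times[0,N])\cup S_1$. Identify $T\times[i-1,i]$ with $A\times S^1$, where $A$ is an annulus whose boundary circles have class $v_{i-1}$ and the factor $S^1$ has class $t_i$. Choose an interior point $o\in A$ and a map $f:A\setminus\{o\}\to S^1$ with degree $0$ on the lower boundary circle and degree $p$ on the upper one. We may take $f(z)=(z/|z|)^{\pm p}$ in a complex coordinate centred at $o$.

Let $X_i$ be the closure of the graph of $f$. Near $\{o\}\times S^1$ it meets each slice $A\times\{\theta\}$ in $p$ rays. Cutting $X_i$ along this circle gives a pair of pants. One boundary circle covers $\{o\}\times S^1$ with degree $p$. The other two are simple closed curves of class $v_{i-1}$ in $T\times\{i-1\}$ and of class $v_i$ in $T\times\{i\}$.

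After isotopies the $X_i$ fit together. The curves $v_0$ and $v_N$ are meridians of $S_2$ and $S_1$, and we cap them with meridional disks. Call the result $X$. Then $X_{cut}$ is a sphere with $N$ holes, and each boundary circle covers its own singular circle with degree $p$. Any orientation of $X_{cut}$ therefore makes $X$ a $\Z_p$-folded surface, and $\chi(X)=2-N$.

The only sheet has non-zero boundary in $H_1(\Sing(X);\mathbb{Q})$, so $H_2(X;\mathbb{Q})=0$. By duality $X$ is non-separating. Finally, $p[\Sing(X)]=\pm(v_N-v_0)$ in the torsion-free group $H_1(T\times[0,N])$. Since $\mu$ is null-homologous in $L(k,q)$, this gives $\beta[X]=\pm n[\lambda]$.
\end{proof}

\subsection{Correction terms as a walk}

Let $[z]\in\{0,\dots,k-1\}$ denote the residue of $z$ modulo $k$. For $q$ coprime to $k$, define $h:\Z\to\Z$ by $h(0)=0$ and
\[h(l+1)-h(l)=\begin{cases}p-1&\text{if }[lq]<n,\\ -1&\text{otherwise.}\end{cases}\]
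This walk has period $k$. Up to normalisation it is the list of Alexander gradings of a simple knot, as in~\cite{Ras07}. Set
\[R(k,q)=\max h-\min h,\qquad R(0,1)=0 .\]
Replacing $q$ by $-q$ reverses the order of the steps, so $R(k,q)$ depends only on $\pm q\bmod k$. Since $q$ is invertible modulo $k$, replacing the window $\{0,\dots,n-1\}$ by any translate only shifts the sequence of steps. So this does not change $R$ either.

\begin{lem}\label{lem:walk}
If $q\equiv\pm1\pmod p$ then $\Delta(\beta x_1)=R(k,q)/p$. If $q=1$ and $0<j<p$ then $\Delta(\beta (jx_1))=j(p-j)n/p$.
\end{lem}

\begin{proof}
We may assume $0<q<k$. The classes of the two cores differ by a factor $\pm q^{\pm1}$, which is $\pm1$ modulo $p$. So in the labelling of Section~\ref{sec:correction}, adding $\PD\beta(jx_1)$ is the translation $i\mapsto i\pm jn$. The sign does not affect $\Delta$.

Put $a=jn$ and $g(i)=d(i+a)-d(i)$. Equation~\eqref{eq:difference} gives
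\[g(i+q)-g(i)=\frac{2([i+a]-[i])}{k}=\begin{cases}2a/k-2&\text{if }[i+a]<a,\\ 2a/k&\text{otherwise.}\end{cases}\]
If $j=1$ it follows that $g(lq-n)=g(-n)-\frac2p h(l)$ for all $l$. Hence $\max g-\min g=2R(k,q)/p$. If $q=1$ then $g$ falls for $a$ consecutive steps and rises for the other $k-a$. Hence $\max g-\min g=2a(k-a)/k$. Both claims now follow from~\eqref{eq:range}.
\end{proof}

\subsection{A recursion relation for $L(pn,q)$}

\begin{lem}\label{lem:recursion}
If $0<(p-1)q<k$ then $R(k,q)=R(|k-pq|,q)+p-1$.
\end{lem}

\begin{proof}
Put $n'=n-q$ and $k'=pn'=k-pq$. If $n'=0$ then $(k,q)=(p,1)$, and $R(p,1)=p-1$ as required. So assume $n'\neq0$.

Let $e(z)=\lceil z/q\rceil$. For $z\leq z'$, the multiples $lq$ in $[z,z')$ are those with $e(z)\leq l<e(z')$. For $j\in\Z$ set $U_j=h(e(jk))$ and $V_j=h(e(jk+n))$. Then $U_0=0$ and
\begin{equation}\label{eq:UV}
\begin{aligned}
V_j-U_j&=(p-1)\big(e(jk+n)-e(jk)\big),\\
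V_j-U_{j+1}&=e(jk+k)-e(jk+n).
\end{aligned}
\end{equation}
The walk rises from $U_j$ to $V_j$ and then falls to $U_{j+1}$, where either stretch may be empty. Hence $R(k,q)=\max V-\min U$.

Define $U'_j$ and $V'_j$ by $U'_0=0$ and~\eqref{eq:UV} with $(k',n')$ in place of $(k,n)$. This makes sense for either sign of $n'$. We have
\[e(jk')=e(jk)-pj,\qquad e(jk'+n')=e(jk+n)-pj-1 .\]
So both right hand sides of~\eqref{eq:UV} decrease by $p-1$. Therefore $U'_j=U_j$ and $V'_j=V_j-(p-1)$, which gives
\[R(k,q)=\max V'-\min U'+p-1 .\]
It remains to show that $\max V'-\min U'=R(|k'|,q)$. If $n'>0$, this is the previous paragraph applied to $(k',q)$.

Suppose $n'<0$. The hypothesis gives $|k'|<q$. Let $h'$ be the walk with $h'(0)=0$ whose step at $l$ is $p-1$ if $lq$ is congruent modulo $|k'|$ to an element of $[n',0)$, and is $-1$ otherwise. This window is a translate of the standard one, so $\max h'-\min h'=R(|k'|,q)$. Comparing increments with~\eqref{eq:UV} shows that
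\[U'_j=h'(e(jk')),\qquad V'_j=h'(e(jk'+n')).\]
Consider the decreasing sequence $\dots,jk',\ jk'+n',\ (j+1)k',\dots$. Terms two places apart differ by $|k'|<q$. So $e$ drops by at most $1$ over any two consecutive steps of the sequence. It follows that $e$ takes every integer value along the sequence, and takes each value at two consecutive terms at least. Thus $U'$ and $V'$ each take every value of $h'$. Hence $\max V'-\min U'=R(|k'|,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(k,q)$ is $p$-reducible and let $N=N_p(k,q)$. Lemmas~\ref{lem:chain} and~\ref{lem:planar} give $\chi_p(\pm x_1)\geq2-N$ and $q\equiv\pm1\pmod p$. Applying Lemma~\ref{lem:recursion} at each reduction gives $R(k,q)=(p-1)N$. So $\Delta(\beta x_1)=(p-1)N/p$ by Lemma~\ref{lem:walk}. Theorem~\ref{thm:bound} with $b=1$ now gives $\chi_p(\pm x_1)\leq2-N$. Together with~\eqref{eq:norm} this proves (1).

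Part (2) follows because every pair is $3$-reducible and $\pm x_1$ are the only non-zero classes when $p=3$.

In (3), the value $\chi_p(\pm x_1)=2-n$ is a case of (1). The bound for $jx_1$ is Theorem~\ref{thm:bound} combined with the second statement of Lemma~\ref{lem:walk}. It is less than $2-n$ because $j(p-j)>p-1$ for $2\leq j\leq p-2$.
\end{proof}

\begin{rem}\label{rem:open}
For $p\geq5$ we do not expect Theorem~\ref{thm:bound} to be sharp on all classes. In $L(pn,1)$, for instance, we expect that $\chi_p(jx_1)=j(2-jn)$ for $1\leq j<p/2$. This is the Euler characteristic of a surface transverse to the circle fibration away from a singular locus of $jn$ fibres. We have not proved this formula for $j\geq2$.
\end{rem}

\section{A complexity bound for $L(3n,q)$}\label{sec:complexity}

Hobkirk and Spreer~\cite{HS26} state Theorem~\ref{thm:triangulation} for $M=L(3n,1)$. We need it for other lens spaces, so we prove it in general. The discharging strategy, and the idea of compressing the canonical surface from one side only, are theirs. We carry out the count in the link of the vertex.

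\begin{thm}\label{thm:triangulation}
Let $M\neq L(3,1)$ be irreducible and let $x\in H_2(M;\Z_3)$ be non-zero. Then $c(M)\geq3-3\chi_3(x)$.
\end{thm}

Fix a minimal triangulation $\T$ of $M$. By Theorem~\ref{thm:minimal} it has a single vertex. Let $\varphi\in H^1(M;\Z_3)$ be dual to $x$.

\subsection{The canonical surface and the vertex link}

The cocycle $\varphi$ labels the four corners of each tetrahedron by elements of $\Z_3$, up to a common shift. We say that a tetrahedron has type $A$, $B$, $C$ or $D$ if the labels partition its corners as $2+2$, $3+1$, $4$ or $2+1+1$ respectively. The same letters denote the numbers of tetrahedra of each type.

Let $y_w$ be the barycentric coordinate of a corner $w$, and let $\tau_i$ be the sum of the $y_w$ over the corners labelled $i$. Let $X\subset M$ be the set where the maximum of $\tau_0,\tau_1,\tau_2$ is attained at least twice. Co-orient it from the region where $\tau_i$ is largest towards the region where $\tau_{i+1}$ is largest. This is the canonical $\Z_3$-folded surface of~\cite[Section 5.1]{Hob26}, and it represents $\pm x$. Its singular locus meets only tetrahedra of type $D$.

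Call an edge \emph{even} if $\varphi$ vanishes on it, and let $\mathfrak e$ be the number of even edges. Let $\mathcal K$ be the subcomplex of simplices all of whose edges are even. It has one vertex, $\mathfrak e$ edges, $(B+4C)/2$ triangles and $C$ tetrahedra. The complement $M\setminus X$ retracts linearly onto $\mathcal K$. Regular neighbourhoods of $X$ and $\mathcal K$ have a common boundary, so
\[\chi(X)=\chi(\mathcal K)=1-\mathfrak e+B/2+C .\]

Let $\Sigma$ be the link of the vertex. It is a $2$-sphere whose triangles are the corners of tetrahedra and whose vertices are the ends of edges. Colour each vertex of $\Sigma$ with $0$, $+$ or $-$ according to the value of $\varphi$ on the corresponding outgoing edge. Let $\Lambda\subset\Sigma$ be the subcomplex spanned by the vertices coloured $0$. It has $2\mathfrak e$ vertices, $3(B+4C)/2$ edges and $4C$ triangles. Hence
\begin{equation}\label{eq:link}
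12(1-\chi(X))=3B+6\chi(\Lambda).
\end{equation}

We give a charge to each triangle of $\Sigma$ that meets $\Lambda$, as follows.
\[
\begin{array}{c|c|c|c}
\text{type of tetrahedron}&\text{colours}&\text{number per tetrahedron}&\text{charge}\\ \hline
A&0{+}{+}\ \text{or}\ 0{-}{-}&4&1\\
B&00{+}\ \text{or}\ 00{-}&3&1/3\\
C&000&4&1\\
D&0{+}{-}&2&2
\end{array}
\]
The total charge is $4A+B+4C+4D=4c(M)-3B$. Each charged triangle meets exactly one component $Z$ of $\Lambda$. Let $a_Z,b_Z,c_Z,d_Z$ count the triangles of the four kinds that meet $Z$, and let
\[s(Z)=a_Z+b_Z/3+c_Z+2d_Z\]
be their total charge. By~\eqref{eq:link},
\begin{equation}\label{eq:surplus}
4c(M)-12(1-\chi(X))=\sum_Z\big(s(Z)-6\chi(Z)\big).
\end{equation}
Since $\varphi\neq0$ we have $\Lambda\neq\Sigma$, and so $\chi(Z)\leq1$ for every $Z$. Call $Z$ \emph{deficient} if $\chi(Z)=1$ and $s(Z)<6$. Only deficient components make a negative contribution to~\eqref{eq:surplus}.

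A \emph{block} is a component of $\mathcal K$ minus the vertex. Each component of $\Lambda$ lies in one block.

\begin{lem}\label{lem:deficient}
Let $Z$ be deficient.
\begin{enumerate}
\item $s(Z)\geq4$ and $d_Z=0$.
\item The vertices of $\Sigma\setminus Z$ adjacent to $Z$ all have the same colour, which we call the \emph{sign} of $Z$.
\item The block containing $Z$ contains another component of $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a vertex of $Z$ is an end of an edge of degree $3$. By Theorem~\ref{thm:minimal} this edge lies in an embedded copy of $\mathcal S$. It is not the edge representing $3$, whose degree in $\T$ exceeds $3$. So it represents $1$, $2$ or $4$, and since it is even, $\varphi$ vanishes on $\mathcal S$. The eight corners of $\mathcal S$ form a connected subcomplex of $\Lambda$. Hence $s(Z)\geq c_Z\geq8$, a contradiction. So all vertices of $Z$ have degree at least $4$ in $\Sigma$.

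The complex $Z$ has $c_Z$ triangles and $(3c_Z+b_Z)/2$ edges. Since $\chi(Z)=1$, it has $1+(b_Z+c_Z)/2$ vertices. Summing their degrees gives
\[a_Z+2b_Z+3c_Z+d_Z\geq4+2b_Z+2c_Z ,\]
and therefore
\[6>s(Z)\geq4+b_Z/3+d_Z .\]
Thus $s(Z)\geq4$, $d_Z\leq1$ and $b_Z\leq5$.

A regular neighbourhood of $Z$ in $\Sigma$ is a disk. Its boundary crosses every edge that leaves $Z$. The colour at the far end of these edges changes exactly when the boundary passes through a triangle coloured $0{+}{-}$. So $d_Z$ is even, and hence zero. This proves (1) and (2).

Let $Q$ be the block containing $Z$. If $Q$ is a single edge then its two ends are different components of $\Lambda$. Otherwise $Q$ contains triangles. Let $B_Q$ be the number of type $B$ tetrahedra with a face in $Q$, and let $C_Q$ be the number of type $C$ tetrahedra in $Q$. Then $B_Q+4C_Q$ is twice the number of triangles in $Q$, so $B_Q$ is even. If $B_Q=0$ then the type $C$ tetrahedra in $Q$ are glued only to one another. They would then make up all of $\T$, contradicting $\varphi\neq0$. So $B_Q\geq2$. If $Z$ were the only component of $\Lambda$ in $Q$, we would have $b_Z=3B_Q\geq6$. This contradicts $b_Z\leq 5$ and proves (3).
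\end{proof}

\subsection{Compressing the canonical surface}

\begin{lem}\label{lem:compress}
If $\Lambda$ has $\nu$ deficient components then $\chi_3(x)\geq\chi(X)+\nu/2$.
\end{lem}

\begin{proof}
For a corner $w$ of a tetrahedron, shift the labels so that $w$ has label $0$, and set
\[P_w=\{\,y_w=\tfrac23\tau_0,\ \ \tau_0\geq\tau_1,\ \ \tau_0\geq\tau_2\,\}.\]
These pieces match across faces, and $P_w$ is empty if no other corner has the same label as $w$. Radial projection from $w$ takes $P_w$ homeomorphically onto the part of the link triangle where $3(\tau_0-y_w)\geq\max(\tau_1,\tau_2)$. These parts make up a regular neighbourhood of $\Lambda$. For a component $Z$ of $\Lambda$, let $E_Z$ be the union of the pieces whose link triangles meet $Z$.

Suppose that $Z$ is deficient. By Lemma~\ref{lem:deficient}, $E_Z$ avoids the tetrahedra of type $D$, and hence avoids $\Sing(X)$. Two corners of a tetrahedron with the same label have disjoint pieces. Outside type $D$, two corners with different labels have non-empty pieces only in type $A$, where their link triangles are coloured $0{+}{+}$ and $0{-}{-}$. It follows that the deficient components of one given sign determine pairwise disjoint embedded disks $E_Z$. Each meets $X$ exactly in its boundary.

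Taken over all components $Z$ of $\Lambda$, the surfaces $E_Z$ cut $M\setminus X$ into one region containing the vertex and one region for each block. Indeed, in a tetrahedron they cut the convex set $\{\tau_0>\tau_1,\tau_2\}$ into convex parts. There is one part for each corner labelled $0$, and, if there are at least two such corners, one further part containing the barycentre of the face that they span. The surface $E_Z$ lies between the region of the vertex and the region of the block containing $Z$.

Choose a sign shared by at least $\nu/2$ deficient components. In each block select all deficient components of that sign, unless this would select every component of $\Lambda$ in the block. In that case the block contains at least two of them by Lemma~\ref{lem:deficient}(3), and we leave one out. We have selected at least $\nu/4$ components. Every block keeps an unselected component, so $M\setminus X$ remains connected when the selected disks are removed.

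Compress $X$ along the selected disks to obtain a $\Z_3$-folded surface $X'$. Each compression preserves the homology class and increases the Euler characteristic by $2$. The thin slab between the two parallel copies of a disk opens into the rest of the complement through the deleted annulus. So $X'$ is non-separating, and $\chi_3(x)\geq\chi(X')\geq\chi(X)+\nu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangulation}]
By Lemma~\ref{lem:deficient}(1), each deficient component contributes at least $-2$ to the sum in~\eqref{eq:surplus}. Using Lemma~\ref{lem:compress} we find
\[4c(M)\geq12(1-\chi(X))-2\nu\geq12(1-\chi_3(x))+4\nu .\qedhere\]
\end{proof}

\subsection{Lens spaces of known complexity}

Let $\mathcal L_1=\{(3,1),(3,2)\}$. Given $\mathcal L_m$, let $\mathcal L_{m+1}$ consist of the pairs $(k',q')$ and $(k',k'-q')$, where
\[(k',q')=(k+3q,\;q)\quad\text{or}\quad(k',q')=(2k+3q,\;k+q)\qquad\text{for some }(k,q)\in\mathcal L_m .\]

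\begin{cor}\label{cor:complexity}
Let $k>3$ be divisible by $3$, and let $0<q<k$ be coprime to $k$. Then
\[3N_3(k,q)-3\leq c(L(k,q))\leq E(k,q)-3 .\]
If $m\geq2$ and $(k,q)\in\mathcal L_m$, then $c(L(k,q))=3m-3$ and the minimal layered triangulation of $L(k,q)$ is minimal. For each $m\geq 2$ this gives at least $2^{2m-3}$ pairwise non-homeomorphic lens spaces, among them $L(3m,1)$ and $L(6m-3,2)$.
\end{cor}

\begin{proof}
The lower bound combines Theorems~\ref{thm:main}(2) and~\ref{thm:triangulation}. The upper bound is~\eqref{eq:layered}.

We show by induction that $N_3=m$ and $E=3m$ on $\mathcal L_m$. This is clear for $m=1$, and neither quantity changes under $q\mapsto k-q$. Both choices of $(k',q')$ satisfy $0<q'<k'/2$. Their reductions are $(k,q)$ and $(k,k+q)$ respectively, so $N_3(k',q')=N_3(k,q)+1$. In both cases three subtractions take $\{k',q'\}$ to $\{k,q\}$, so $E(k',q')=E(k,q)+3$. Hence the two bounds agree on $\mathcal L_m$ for $m\geq 2$.

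The first choice has $k'>3q'$ and the second has $k'<3q'$, and in each case $(k',q')$ determines $(k,q)$. Therefore $|\mathcal L_m|=2\cdot4^{m-1}$. The lens spaces $L(k,q)$ and $L(k,\tilde q)$ are homeomorphic only if $\tilde q\equiv\pm q^{\pm1}\pmod k$, so each lens space accounts for at most four pairs. This gives the count. Applying the first choice repeatedly to $(3,1)$ and $(3,2)$ gives $(3m,1)$ and $(6m-3,2)$.
\end{proof}

\end{document}
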